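\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\ufl}{ufl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pa}{par}
\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Which Norms Admit Oblivious Dimension Reduction for Clustering?}
\author{Claude}
\date{Autonomous unpublished manuscript}

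\begin{document}
\maketitle

\begin{abstract}
In Euclidean space, a random linear map to $O(\log k)$ dimensions preserves the value of $k$-median [Makarychev, Makarychev and Razenshteyn, STOC 2019]. A map to $\tilde O(\ddim)$ dimensions preserves the value of Uniform Facility Location (UFL) on inputs of doubling dimension $\ddim$ [Huang, Jiang, Krauthgamer and Yue, STOC 2025]. We determine exactly which normed spaces admit such reductions.

If a separable Banach space is isomorphic to a subspace of $L_p$ for some $1<p\le2$, then linear maps to $O(\log k)$ and $O(\ddim)$ dimensions preserve the two values within a constant factor. Otherwise no bounded target dimension suffices, even for $k=1$ or $\ddim\le2$, and even for nonlinear maps into an arbitrary norm. For $k$-means, a reduction exists only in the spaces isomorphic to Hilbert space.

In $\ell_p$ with $1<p<2$, where the linear Johnson--Lindenstrauss Lemma fails, we achieve factor $1+\eps$ with centers anywhere in the ambient space. In $\ell_1^d$, and in $\ell_p^d$ with $p>2$, every constant factor requires dimension $d^{\Omega(1)}$.

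Our main technical contributions are a substitute for Kirszbraun's extension theorem for $p$-stable maps, and a procedure that extracts a linear embedding from any oblivious map that preserves clustering values.
\end{abstract}

\section{Introduction}

An \emph{oblivious dimension reduction} is a random map, drawn before the data is seen, that sends the data to a low-dimensional space and preserves some quantity of interest. The model example is the Johnson--Lindenstrauss (JL) Lemma~\cite{JL84}, which preserves all distances among $n$ Euclidean points within factor $1\pm\eps$ using $O(\eps^{-2}\log n)$ dimensions.

For clustering, the dependence on $n$ can be removed altogether. Makarychev, Makarychev and Razenshteyn~\cite{MMR19} proved that $O(\eps^{-2}\log(k/\eps))$ dimensions suffice for $k$-median and $k$-means. Huang, Jiang, Krauthgamer and Yue~\cite{HJKY25} proved that $\tilde O(\eps^{-2}\ddim)$ dimensions suffice for facility location on inputs of doubling dimension $\ddim$, improving the constant-factor guarantee of~\cite{NSIZ21}. Both results allow centers in the ambient space.

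These theorems are Euclidean, and so are their tools: Gaussian concentration, extension theorems in the style of Kirszbraun, and the bounds of Indyk and Naor~\cite{IN07} on Gaussian images of doubling sets. In other norms, even the starting point is missing. For $p\ne2$ there are $n$-point subsets of $\ell_p$ on which every linear map to an $m$-dimensional norm has distortion $\Omega(n^{|1/p-1/2|}/\sqrt m)$~\cite{LMN05}. More generally, a space that satisfies the linear JL Lemma must be extremely close to Hilbert space~\cite{JN10}.

Clustering asks for much less than all pairwise distances, so these obstacles leave the basic question open. \emph{In which normed spaces does clustering admit oblivious dimension reduction?} We answer it completely.

\paragraph{Clustering problems.}
The input is a finite multiset $X$ in a finite-dimensional normed space $Y$. For a multiset $S$, let $\med(S):=\min_{c\in Y}\sum_{x\in S}\|x-c\|$. The cost of a partition $X=S_1\cup\dots\cup S_k$ is $\sum_i\med(S_i)$, and the $k$-median value $\med_k(X)$ is the least such cost. In $k$-means the distances are squared. The value of \emph{Uniform Facility Location} (UFL), with the opening cost scaled to $1$, is
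\[
 \ufl(X):=\min_{F\subset Y}\Big\{|F|+\sum_{x\in X}\dist(x,F)\Big\}.
\]
The \emph{doubling dimension} $\ddim(X)$ is the least $D$ such that every ball in $X$ is covered by $2^D$ balls in $X$ of half the radius.

\paragraph{Oblivious reductions.}
Fix a problem with optimal value $\val$, and a class of inputs. An \emph{$(m,C)$-reduction} on $Y$ is a random map $\varphi:Y\to Z$ into some $m$-dimensional normed space $Z$, such that every input $X$ in the class satisfies
\[
 \Pr\big[\val(X)/C\le\val(\varphi(X))\le C\val(X)\big]\ge2/3 .
\]
The map need not be linear or continuous. We assume only that it is jointly measurable in its argument and its randomness. An infinite-dimensional space has an $(m,C)$-reduction if each of its finite-dimensional subspaces has one.

\subsection{Results}

Our main result is that a single geometric property decides the question for both problems.

\begin{theorem}[Classification]\label{thm:class}
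For a separable Banach space $Y$, the following are equivalent.
\begin{enumerate}[(a)]
\item $Y$ is isomorphic to a subspace of $L_p$ for some $1<p\le2$.
\item For all $D,k\ge1$, the space $Y$ has a linear $(O(D),O(1))$-reduction for UFL on inputs with $\ddim\le D$, and a linear $(O(\log(k+1)),O(1))$-reduction for $k$-median. The constants depend only on $Y$.
\item For some $m,C$, it has an $(m,C)$-reduction for UFL on inputs with $\ddim\le2$.
\item For some $m,C$, it has an $(m,C)$-reduction for $1$-median.
\end{enumerate}
Moreover, $Y$ has an $(m,C)$-reduction for $1$-means, for some $m,C$, if and only if it is isomorphic to a Hilbert space.
\end{theorem}

The dimensions in (b) are optimal in every infinite-dimensional space (Proposition~\ref{prop:tight}). Hence there is no intermediate behavior: for UFL, the best target dimension is either $\Theta(\ddim)$ or not a function of $\ddim$ at all. The theorem also separates the objectives. For instance, $k$-median can be reduced in $\ell_{3/2}$, and $k$-means cannot.

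The positive direction follows from a sharper result for $\ell_p$. The target space $\ell_1^b(\ell_p^{m_0})$ consists of $b$ blocks of $m_0$ coordinates, with norm $\|(z_1,\dots,z_b)\|:=\frac1b\sum_i\|z_i\|_p$.

\begin{theorem}[Dimension reduction in $\ell_p$]\label{thm:lp}
For $1<p<2$ and $0<\eps<1$ there are constants $m_0,C_0$ with the following property. For all $d,b$ there is a random linear map $\pi:\ell_p^d\to\ell_1^b(\ell_p^{m_0})$ such that, for every finite multiset $X\subset\ell_p^d$:
\begin{enumerate}[(1)]
\item If $b\ge C_0\log(k+1)$, then with probability at least $1-\eps$ we have $\med_k(\pi(X))\le(1+\eps)\med_k(X)$, and every partition of $X$ into $k$ parts retains at least a $1-\eps$ fraction of its cost.
\item If $b\ge C_0\max\{1,\ddim(X)\}$, then with probability at least $1-\eps$ we have $\ufl(\pi(X))\in(1\pm\eps)\ufl(X)$.
\end{enumerate}
\end{theorem}

To our knowledge, these are the first oblivious $(1+\eps)$-reductions for either problem in a non-Euclidean $\ell_p$ whose dimension depends on neither $n$ nor $d$. By part (1), any $\beta$-approximate partition found in the target space is a $(1+O(\eps))\beta$-approximate partition of the original input.

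The negative direction follows from a linearization theorem.

\begin{theorem}[From arbitrary maps to linear maps]\label{thm:lin}
Let $Y$ be finite-dimensional, and let $\varphi:Y\to Z$ be an $(m,C)$-reduction for UFL on inputs with $\ddim\le2$, for $1$-median, or for $1$-means. Put $z=1$ in the first two cases and $z=2$ in the third. Then there is a random linear map $T:Y\to Z$ such that every $y\in Y$ satisfies
\[
 \E\|Ty\|^z\le26C\,\|y\|^z
 \qquad\text{and}\qquad
 \Pr\big[\|Ty\|\ge\|y\|/(25C^2)\big]\ge1/2 .
\]
\end{theorem}

\begin{corollary}\label{cor:lb}
Consider UFL on inputs with $\ddim\le2$, or $1$-median. Every $(m,C)$-reduction on $\ell_1^d$ has $m\ge d^{\Omega(1/C^3)}/O(C^6)$. For $p>2$, every $(m,C)$-reduction on $\ell_p^d$ has $m=\Omega(d^{1-2/p}/C^6)$.
\end{corollary}

It is instructive to compare with sketching. Andoni, Krauthgamer and Razenshteyn~\cite{AKR18} showed that the norms with constant-size, constant-factor distance sketches are those that embed into $L_p$ for $p<1$. For clustering the threshold is $p>1$. The space $\ell_1$ lies between the two, so it has excellent sketches and no dimension reduction for clustering.

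\begin{remark*}
Our results have two limitations. The constant $m_0$ in our proof is at least exponential in $1/\eps$, so Theorem~\ref{thm:lp} does not match the polynomial dependence on $\eps$ known for $p=2$. The lower bounds use inputs of unbounded size and aspect ratio, so they do not exclude target dimensions that grow with $n$.
\end{remark*}

\subsection{Technical Contributions and Highlights}

\paragraph{Pulling back centers.}
In the Euclidean case, control of pairwise distances suffices to pull a center back from the target space, by Kirszbraun's theorem. This is false in other norms. We show instead that a $p$-stable matrix, viewed as a map from $\ell_p$ to $\ell_p$, has an approximate one-point extension property on any fixed tuple of points (Lemma~\ref{lem:block}). The norm of an image is carried by rows that contain one unusually large entry. Such a row is nearly a rescaled input coordinate, and $p$-th power objectives separate over coordinates.

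\paragraph{Doubling sets with unbounded images.}
The analysis in~\cite{HJKY25} uses the fact that a Gaussian map keeps a doubling ball bounded. Stable maps do not. Take a tree with $2^{Di}$ edges at depth $i$, each of length $2^{-i}$ along its own coordinate. It has doubling dimension $O(D)$, yet the longest image of an edge at depth $i$ is about $2^{(D/p-1)i}$. Thus remote facilities can land next to a given client. We bound the total damage rather than the damage to each client, by charging it to the edges of a tree on the facilities (Lemma~\ref{lem:anchor}).

\paragraph{Values alone force linear structure.}
A map that preserves UFL within a constant factor can be very irregular. For example, it can send each point to one of two far-apart copies of the space. We therefore work near a random point and at tiny scales, where measurability rules out such behavior. There, an input of doubling dimension $2$ can test many directions at once, using one direction per scale.

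\subsection{Proof Overview}

\paragraph{The upper bound.}
A single block $T$ has constant dimension and is good on a fixed tuple with probability close to $1$. The median cost in the target space is the average of the median costs in the blocks, so with $b$ blocks a fixed tuple fails with probability $e^{-\Omega(b)}$. In $\ell_p$, a constant-size sample determines the median cost of a cluster. Consequently $b=O(\log K)$ blocks preserve all clusters whose density is at most $K$ with respect to a fixed distribution (Lemma~\ref{lem:all}).

For $k$-median we can take $K=O(k/\eps^2)$. For UFL, $K$ is the size of a local net, which is $\eps^{-O(\ddim)}$. In both problems, the far outliers of a cluster are handled through their distances to the centers of a fixed solution, which we call \emph{anchors}.

\paragraph{The lower bound.}
Star-shaped inputs show that every average of difference quotients of $\varphi$ is bounded with probability $2/3$. The minimax theorem then reweights the probability space so that each quotient is bounded in expectation. A limit of rescalings of $\varphi$ has stationary increments, and by the ergodic theorem it is linear at large scales. This gives Theorem~\ref{thm:lin}. The resulting map embeds $Y$ into $L_1$ and also shows that $Y$ does not contain $\ell_1$. A theorem of Rosenthal~\cite{Ros73} then embeds $Y$ into $L_p$ for some $p>1$.

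\subsection{Related Work}

Problem-specific Euclidean reductions are also known for nearest neighbors~\cite{IN07}, spanning trees~\cite{NSIZ21}, maximization problems~\cite{GJK25}, discrete centers~\cite{JKS26} and min-sum clustering~\cite{DK26}. Outside Euclidean space, stable matrices are a standard tool~\cite{Ind06,LMN05}. Earlier reductions in $\ell_p$ or $\ell_1$ preserve a bounded range of distances~\cite{BG16}, near-neighbor queries at a given scale~\cite{EMP19}, or a fixed subspace~\cite{LWY21}.

Two recent preprints concern data-dependent maps that preserve all distances. One obtains dimension $n^{o(1)}$ in $L_p$ for $1<p<\infty$~\cite{OA26a}. The other shows that doubling subsets of Hilbert space need not embed into any finite dimension~\cite{OA26b}.

Several of our steps adapt known ideas. The use of a small set of bad tuples extends the sparse distortion graphs of~\cite{MMR19}, and sampling was used for dimension reduction in~\cite{CW22}. The radii for UFL come from~\cite{MP03,BCIS05}, and Lemma~\ref{lem:radii}(2) is a variant of the local optimality criterion of~\cite{NSIZ21}. The reweighting is in the style of the Nikishin--Maurey factorization theorems~\cite{Mau74}. Linearization by averaging over translations is classical for Lipschitz maps~\cite{BL00}.

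\section{Preliminaries}

Write $(t)_+:=\max\{t,0\}$, and let $B(x,r)$ be the multiset of points of $X$ within distance $r$ of $x$. For $x\in X$ define
\[
 \rho_x:=\min\{r>0:\ r\,|B(x,r)|\ge1\}.
\]

\begin{lemma}[Radii]\label{lem:radii}
In any normed space:
\begin{enumerate}[(1)]
\item $\sum_x\rho_x\le3\ufl(X)$.
\item Every finite set $F$, possibly empty, can be extended by points of $X$ to a set $F'$ with $\dist(x,F')\le3\rho_x$ for all $x\in X$, and with
\[
 |F'|+\sum_x\dist(x,F')\le|F|+\sum_x\min\{\dist(x,F),3\rho_x\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S$ be an optimal cluster with center $c$ and average distance $\alpha$. At least half of $S$ lies within $2\alpha$ of $c$, so $\rho_x\le\|x-c\|+2\alpha+2/|S|$ for $x\in S$. Sum over $x$ and over the clusters.

(2) While some $x$ has $\dist(x,F)>3\rho_x$, add to $F$ such a point with least $\rho_x$. Before the addition, each $y\in B(x,\rho_x)$ has truncated cost at least $2\rho_x$. Indeed, $\dist(y,F)>2\rho_x$, and if this distance is truncated then $y$ is also a candidate, so $\rho_y\ge\rho_x$. After the addition its cost is at most $\rho_x$. The saving is at least $\rho_x|B(x,\rho_x)|\ge1$, which pays for the new facility.
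\end{proof}

\begin{fact}[Packing]\label{fact:pack}
Let $\ddim(X)\le D$, $R\ge1$ and $x\in X$. Then $B(x,Rs)$ contains at most $(8R)^D$ points of any $s$-separated set, and at most $(8R)^D\cdot2/s$ points $y$ with $\rho_y\ge s$.
\end{fact}

\begin{proof}
Cover the ball by $(8R)^D$ balls of radius $s/4$, and note that $\rho_y\ge s$ implies $|B(y,s/2)|<2/s$.
\end{proof}

For $1<p<2$, let $\xi$ be a symmetric $p$-stable random variable. We use the following standard facts~\cite{ST94}. For independent copies $\xi_i$, the sum $\sum_iy_i\xi_i$ is distributed as $\|y\|_p\,\xi$. The density of $\xi$ is bounded. Finally, $s^p\Pr[|\xi|>s]$ tends to a constant $\kappa\in(0,\infty)$ as $s\to\infty$, so in particular $\E|\xi|<\infty$.

\section{A Random Linear Map for $\ell_p$}\label{sec:map}

In this section and the next, fix $1<p<2$, and assume that $\eps$ is below a small absolute constant. The notation $O(\cdot)$ hides absolute constants unless it has a subscript. Put
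\[
 q:=p/(p-1),\qquad\gamma:=\eps^3/5,\qquad t:=\lceil4q/\gamma^2\rceil .
\]
A \emph{block} is the map $T:=\beta^{-1/p}G$ from $\ell_p^d$ to $\ell_p^{m_0}$, where $G$ has independent entries distributed as $\xi$, and $\beta:=\kappa m_0\ln m_0$. Our map is $\pi:=(T_1,\dots,T_b)$, with independent blocks. Its properties are summarized in three lemmas.

\begin{lemma}[One block]\label{lem:block}
If $m_0$ is large enough in terms of $p$ and $\eps$, then:
\begin{enumerate}[(1)]
\item $\E\|Ty\|\le(1+\gamma)\|y\|$ for every $y$.
\item For any $x_1,\dots,x_t$ in the unit ball, the following holds with probability at least $1-\gamma$. For every $\tilde c\in\ell_p^{m_0}$ there is $c\in\ell_p^d$ with $\|x_j-c\|\le\|Tx_j-\tilde c\|+\gamma$ for all $j$.
\end{enumerate}
\end{lemma}

We fix such an $m_0$ from now on.

\begin{lemma}[Single vectors]\label{lem:single}
There is $c_0=c_0(p,\eps)>0$ such that the following holds for $b\ge1/c_0$. Let $y\ne0$, let $0<\theta\le1-4\eps$, and let $\mathcal E$ be the event $\|\pi y\|\le\theta\|y\|$. Then for every $w$,
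\begin{gather}
 \Pr[\mathcal E]\le\theta^{c_0b},\qquad
 \E\big[\|\pi w\|\one_{\mathcal E}\big]\le2\|w\|\,\theta^{c_0b},\label{eq:contract}\\
 \E\big(\|\pi w\|-(1+\eps)\|w\|\big)_+\le\eps^2\|w\|.\label{eq:expand}
\end{gather}
\end{lemma}

\begin{lemma}[All dominated clusters]\label{lem:all}
There is $C_1=C_1(p,\eps)$ with the following property. Let $\nu$ be a finitely supported probability measure on $\ell_p^d$, let $K\ge2$, and let $b\ge C_1\log K$. With probability at least $1-\eps^2$, every multiset $I$ whose empirical distribution is at most $K\nu$ satisfies
\begin{equation}\label{eq:all}
 \med(I)\le\med(\pi(I))+\eps^3\,|I|\diam(I).
\end{equation}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:block}: One Block}

For (1), let $\|y\|=1$. The coordinates of $Gy$ are independent copies of $\xi$. Split them according to whether $|\xi|^p\le m_0$. By the triangle and Jensen inequalities,
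\[
 \E\|Gy\|_p\le\big(m_0\E\min\{|\xi|^p,m_0\}\big)^{1/p}+m_0\E\big[|\xi|\one_{|\xi|^p>m_0}\big].
\]
As $m_0\to\infty$, the first term is $(1+o(1))\beta^{1/p}$. The second is $O_p(m_0^{1/p})=o(\beta^{1/p})$, because $p>1$.

For (2), let $v_i\in\RR^t$ list the $i$-th coordinates of $x_1,\dots,x_t$, so that $\sum_i\|v_i\|_\infty^p\le t$. For weights $\lambda\in\RR_{\ge0}^t$ of total at most $1$, define the seminorm
\[
 N_\lambda(v):=\min_{c\in\RR}\Big(\sum_j\lambda_j|v(j)-c|^p\Big)^{1/p}\le\|v\|_\infty .
\]
Minimizing coordinate by coordinate gives
\begin{align*}
 \Sigma_\lambda&:=\min_c\sum_j\lambda_j\|x_j-c\|^p=\sum_iN_\lambda(v_i)^p\le1,\\
 \tilde\Sigma_\lambda&:=\min_{\tilde c}\sum_j\lambda_j\|Tx_j-\tilde c\|^p=\beta^{-1}\sum_{r\le m_0}N_\lambda(V_r)^p,
\end{align*}
where the $V_r$ are independent copies of $V:=\sum_i\xi_iv_i$. Put $\eta:=\gamma^p/10$.

\paragraph{One choice of weights.}
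Fix $\lambda$ and write $N=N_\lambda$. For $s>0$, let $\mathcal E_i$ be the event that
\[
 |\xi_i|N(v_i)>(1+\eta)s,\qquad
 \max_{i'\ne i}|\xi_{i'}|N(v_{i'})\le s,\qquad
 N(V-\xi_iv_i)\le\eta s .
\]
These events are disjoint, and each implies $N(V)>s$. The first condition is independent of the other two.

Let $s\ge s_0$, where $s_0=s_0(p,\eps)$ is large. Since $N(v_i)\le1$, the first condition has probability at least $(1-\eta)\kappa((1+\eta)s)^{-p}N(v_i)^p$. The second fails with probability $O_p(s^{-p})$, because $\Sigma_\lambda\le1$. The third fails with probability at most $t\E|\xi|/(\eta s)$, because each coordinate of $V-\xi_iv_i$ is stable with scale at most $1$. The last two bounds sum to at most $\eta$, so
\[
 \Pr[N(V)>s]\ge(1-4\eta)\,\kappa s^{-p}\,\Sigma_\lambda\qquad(s\ge s_0).
\]
Integrating, for large $m_0$ we get $\E\min\{N(V)^p,m_0\}\ge(1-5\eta)\kappa\Sigma_\lambda\ln m_0$. Hence $\beta^{-1}\sum_r\min\{N(V_r)^p,m_0\}$ has mean at least $\Sigma_\lambda-5\eta$. Its summands are independent and lie in $[0,1/(\kappa\ln m_0)]$. By the Chernoff bound,
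\[
 \Pr[\tilde\Sigma_\lambda<\Sigma_\lambda-6\eta]\le m_0^{-\kappa\eta^2/2}.
\]

\paragraph{All weights.}
For large $m_0$, a union bound shows that with probability $1-\gamma$ we have $\tilde\Sigma_{\lambda'}\ge\Sigma_{\lambda'}-6\eta$ for all weights $\lambda'$ in the grid $(\eta/t^2)\ZZ^t$. Round an arbitrary $\lambda$ down to such a $\lambda'$. Clearly $\tilde\Sigma_\lambda\ge\tilde\Sigma_{\lambda'}$.

The minimum defining $\Sigma_{\lambda'}$ is attained in the bounding box of the $x_j$, where $\|x_j-c\|^p\le\sum_i(2\|v_i\|_\infty)^p\le4t$. So $\Sigma_\lambda\le\Sigma_{\lambda'}+4\eta$, and $\tilde\Sigma_\lambda\ge\Sigma_\lambda-10\eta$ for all $\lambda$. Given $\tilde c$, apply the minimax theorem over the bounding box and the probability simplex:
\[
 \min_c\max_j\big(\|x_j-c\|^p-\|Tx_j-\tilde c\|^p\big)
 =\max_\lambda\Big(\Sigma_\lambda-\sum_j\lambda_j\|Tx_j-\tilde c\|^p\Big)\le10\eta=\gamma^p .
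\]
Taking $p$-th roots proves (2). \qed

\subsection{Proof of Lemma~\ref{lem:single}: Single Vectors}

The law of $\zeta:=\|Ty\|/\|y\|$ does not depend on $y$ or $d$, and $\E\zeta\le1+\eps$. So \eqref{eq:expand} follows from the law of large numbers in $L_1$.

Apply Lemma~\ref{lem:block}(2) to the points $0$ and $y/\|y\|$, with $\tilde c=0$. This gives $\Pr[\zeta\ge1-\eps]\ge1-\eps$. Looking at a single coordinate gives $\Pr[\zeta\le s]=O_{p,\eps}(s)$.

Let $\zeta_i:=\|T_iy\|/\|y\|$, and let $\mathcal E_i\supseteq\mathcal E$ be the event $\sum_{i'\ne i}\zeta_{i'}\le\theta b$. For $b>1/\eps$, Hoeffding's inequality gives $\Pr[\mathcal E_i]\le e^{-2\eps^2(b-1)}$. Also, $\mathcal E_i$ forces at least $b/4$ of the $\zeta_{i'}$ to be at most $2\theta$. Therefore
\[
 \Pr[\mathcal E_i]\le2^b\,O_{p,\eps}(\theta)^{b/4}\le\theta^{b/8}
\]
when $\theta$ is below some $\theta_0(p,\eps)$. The two bounds together give $\Pr[\mathcal E_i]\le\theta^{c_0b}$ for all $\theta\le1-4\eps$. Since $T_i$ is independent of $\mathcal E_i$, we have $\E[\|T_iw\|\one_{\mathcal E}]\le2\|w\|\theta^{c_0b}$. Averaging over $i$ proves \eqref{eq:contract}. \qed

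\subsection{Proof of Lemma~\ref{lem:all}: All Dominated Clusters}

Call a $t$-tuple $\mathbf x$ \emph{bad} if $\med(\pi(\mathbf x))<\med(\mathbf x)-3\gamma t\diam(\mathbf x)$. By Lemma~\ref{lem:block}(2), after translating and scaling, each block satisfies $\med(T_i(\mathbf x))\ge\med(\mathbf x)-\gamma t\diam(\mathbf x)$ with probability at least $1-\gamma$. A center can be chosen separately in each block, so
\[
 \med(\pi(\mathbf x))=\frac1b\sum_i\med(T_i(\mathbf x)).
\]
Since $\med(\mathbf x)\le t\diam(\mathbf x)$, a bad tuple must fail in more than $2\gamma b$ blocks. This has probability at most $e^{-2\gamma^2b}$. By Markov's inequality, with probability $1-\eps^2$ the bad tuples have $\nu^{\otimes t}$-measure at most $\gamma K^{-t}$. Assume this event.

Consider $I$, normalized so that $0\in I$ and $\diam(I)=1$. Let $\mathbf x=(x_1,\dots,x_t)$ be independent uniform samples from $I$. The tuple is bad with probability at most $\gamma$. Using the optimal center of $\pi(I)$ for $\pi(\mathbf x)$,
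\begin{equation}\label{eq:sample}
 \frac{\med(\pi(I))}{|I|}\ge\frac{\E\med(\pi(\mathbf x))}t\ge\frac{\E\med(\mathbf x)}t-4\gamma .
\end{equation}
Subgradients at the optimal center of $I$ give vectors $u_x$ with $\|u_x\|_q\le1$, $\sum_{x\in I}u_x=0$ and $\sum_{x\in I}\langle u_x,x\rangle=\med(I)$. An optimal center of $\mathbf x$ has norm at most $2$, so
\[
 \med(\mathbf x)\ge\sum_j\langle u_{x_j},x_j\rangle-2\Big\|\sum_ju_{x_j}\Big\|_q .
\]
Independent mean-zero vectors in $\ell_q$ with $q\ge2$ satisfy $\E\|\sum_ju_j\|_q^2\le(q-1)\sum_j\E\|u_j\|_q^2$~\cite{Pin94}. Hence $\E\med(\mathbf x)/t\ge\med(I)/|I|-\gamma$. Together with \eqref{eq:sample}, this proves \eqref{eq:all}. \qed

\section{Proof of Theorem~\ref{thm:lp}: Dimension Reduction in $\ell_p$}

We prove the theorem with error and failure probability $O(\eps)$, which suffices by rescaling $\eps$. For the upper bounds, apply \eqref{eq:expand} to the connections of one optimal solution and use Markov's inequality. It remains to pull solutions back from the target space.

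Lemma~\ref{lem:all} will handle the bulk $I$ of each cluster. The next lemma adds the outliers. In its applications, $d_x$ is the connection cost in the target space, $\psi_x$ is an error term, and $a$ is an anchor.

\begin{lemma}[Adding outliers]\label{lem:outliers}
Let $I\subseteq S$ be multisets, with $|S|\le N$ and $|S\setminus I|\le\eps^2N$. Let $R>0$ and $d_x,\psi_x\ge0$ satisfy $\sum_{x\in S}(d_x+\psi_x)\le4NR$, and let $a$ be a point with
\begin{equation}\label{eq:anchor}
 (1-4\eps)\|x-a\|\le d_x+\psi_x+10R\qquad\text{for all }x\in S .
\end{equation}
Put $\Delta:=\eps NR+\sum_{x\in S}\psi_x$. If $\med(I)\le\sum_{x\in I}d_x+O(\Delta)$, then $\med(S)\le\sum_{x\in S}d_x+O(\Delta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:anchor}, $\|x-a\|\le(1+8\eps)(d_x+\psi_x)+20R$. If $|I|\le\eps N$, then $|S|\le2\eps N$, and we use the center $a$. Otherwise use an optimal center $c$ of $I$. It satisfies $\|c-a\|\le\frac2{|I|}\sum_{x\in I}\|x-a\|=O(R/\eps)$. Each of the at most $\eps^2N$ outliers then pays at most $(1+8\eps)(d_x+\psi_x)+O(R/\eps)$.
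\end{proof}

\subsection{The $k$-Median Problem}

We may assume $\OPT:=\med_k(X)>0$. Let $A$ be an optimal set of centers, let $a(x)\in A$ be nearest to $x$, and put $r_x:=\|x-a(x)\|$. Define
\[
 \psi_x:=\big(\|\pi(x-a(x))\|-2r_x\big)_++\max_{a\in A}\big((1-4\eps)\|x-a\|-\|\pi(x-a)\|\big)_+ .
\]
By \eqref{eq:expand}, the first term has expectation at most $\eps^2r_x$.

By \eqref{eq:contract}, with probability $1-\eps$ no distance within $A$ shrinks below $1-4\eps$ times its length. On this event, the triangle inequality through $a(x)$ bounds the second term by $r_x+\|\pi(x-a(x))\|$. That term is nonzero only if one of the $k$ vectors $x-a$ shrinks. By \eqref{eq:contract}, its expectation on this event is at most $3k(1-4\eps)^{c_0b}r_x\le\eps^2r_x$. Thus $\sum_x\psi_x\le\eps\,\OPT$ with probability $1-O(\eps)$.

Assume this, and assume the conclusion of Lemma~\ref{lem:all} for $K:=4k/\eps^2$ and
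\[
 \nu:=\frac12\sum_{x\in X}\frac{r_x}{\OPT}\,\delta_x+\frac1{2|A|}\sum_{a\in A}\delta_a .
\]

Consider any nonempty $S\subseteq X$, and let $\tilde c$ be an optimal center of $\pi(S)$. Put
\[
 d_x:=\|\pi x-\tilde c\|,\qquad h_x:=d_x+r_x+\psi_x,\qquad H:=\sum_{x\in S}h_x,\qquad R:=H/|S| .
\]
Choose $x_0\in S$ with $h_{x_0}\le R$, and let $a:=a(x_0)$. Then $\|\pi a-\tilde c\|\le2R$, so the definition of $\psi_x$ gives \eqref{eq:anchor}. In particular $\med(S)=O(H)$. This bound is all we need when $H\le\eps\,\OPT/k$.

Otherwise, let $I:=\{x\in S:h_x\le R/\eps^2\}$. Then $|S\setminus I|\le\eps^2|S|$, and $\diam(I)=O(R/\eps^2)$ by \eqref{eq:anchor}. Form $I'$ from $I$ by replacing each $x$ having $r_x\le\eps R$ with $a(x)$. The total movement is at most $\eps H$ in the original space, and at most $2\eps H+\sum_{x\in S}\psi_x$ in the target space. A point that was not replaced has empirical mass
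\[
 \frac1{|I|}\le\frac{2R}H\le\frac{2r_x}{\eps H}\le\frac{2k}{\eps^2}\cdot\frac{r_x}{\OPT}.
\]
Hence the empirical distribution of $I'$ is at most $K\nu$, and \eqref{eq:all} applies to it. Undoing the replacements and applying Lemma~\ref{lem:outliers} with $N=|S|$, we obtain
\[
 \med(S)\le\med(\pi(S))+O\Big(\eps H+\sum_{x\in S}\psi_x\Big).
\]
Summing over the parts of any partition $S_1,\dots,S_k$, including those with small $H$,
\[
 \sum_i\med(S_i)\le(1+O(\eps))\sum_i\med(\pi(S_i))+O(\eps)\,\OPT .
\]
Since $\OPT\le\sum_i\med(S_i)$, this proves part (1). \qed

\subsection{Facility Location}

Let $D:=\max\{1,\ddim(X)\}$ and $K:=14/\eps$. Applying Lemma~\ref{lem:radii} to $F=\emptyset$ gives a set $A\subseteq X$ with $|A|\le9\ufl(X)$, and points $a(x)\in A$ with $\|x-a(x)\|\le3\rho_x$. For $x\in X$ and $a\in A$ define
\[
 g_x(a):=\Big(\min\{(1-4\eps)\|x-a\|,\ K\rho_x\}-\|\pi(x-a)\|\Big)_+ .
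\]
This measures how much the anchor $a$ is moved toward $x$ by the map.

\begin{lemma}[Distances to anchors]\label{lem:anchor}
If $b\ge C_0D$, then $\E\sum_{x\in X}\max_{a\in A}g_x(a)=O(\eps^2)\ufl(X)$.
\end{lemma}

\begin{proof}
Order $A$ by farthest-point traversal. Let $\pa(a)$ be the nearest earlier point to $a$, and put $\lambda_a:=\|a-\pa(a)\|$, with $\lambda_a=\infty$ for the first point. The points with $\lambda_a\ge s$ are $s$-separated. Following parent pointers until we reach a point with $\lambda_a\ge\rho_x$ shows that
\[
 \max_ag_x(a)\le\sum_{a:\lambda_a\ge\rho_x}g_x(a)+\sum_{a:\lambda_a<\rho_x}\big(g_x(a)-g_x(\pa(a))\big)_+ .
\]
A term of the first sum is at most $K\rho_x$. A term of the second is at most $\lambda_a+\|\pi(a-\pa(a))\|$. Either term vanishes unless $x\ne a$ and $\|\pi(x-a)\|\le\theta_{x,a}\|x-a\|$, where
\[
 \theta_{x,a}:=\min\{1-4\eps,\ K\rho_x/\|x-a\|\}.
\]
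So \eqref{eq:contract} gives
\begin{equation}\label{eq:twosums}
 \E\max_ag_x(a)\le K\rho_x\sum_{a:\lambda_a\ge\rho_x}\theta_{x,a}^{c_0b}+3\sum_{a:\lambda_a<\rho_x}\lambda_a\theta_{x,a}^{c_0b}.
\end{equation}
Group the pairs $(x,a)$ by the least integer $i\ge0$ with $\|x-a\|\le2^iK\rho_x$. For large $C_0$,
\[
 \sigma:=\sum_{i\ge0}(2^{i+4}K)^D\min\{1-4\eps,2^{1-i}\}^{c_0b}\le\eps^3 .
\]
By Fact~\ref{fact:pack}, the first term in \eqref{eq:twosums} is at most $K\sigma\rho_x$.

We sum the second term over $x$ with $a$ fixed. For each power of two $s>\lambda_a/2$, Fact~\ref{fact:pack} shows that the clients with $\rho_x\in[s,2s)$ contribute at most $3\lambda_a\sigma\cdot2/s$. These bounds form a geometric series with sum at most $24\sigma$. The total is therefore at most $K\sigma\sum_x\rho_x+24\sigma|A|=O(\eps^2)\ufl(X)$.
\end{proof}

\paragraph{The error terms.}
For each integer $j$, fix a maximal $\eps^22^j$-separated subset of $X$. If $2^j\le\rho_x<2^{j+1}$, let $\hat x$ be the point of this subset nearest to $x$. Then $\|x-\hat x\|\le\eps^2\rho_x$. By Fact~\ref{fact:pack}, the set
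\[
 N_x:=\{\hat y:\ y\in X,\ \ \eps^3\rho_x\le\rho_y\le\eps^{-3}\rho_x,\ \ \|y-x\|\le\eps^{-4}\rho_x\}
\]
has size $\eps^{-O(D)}$. Call $x$ \emph{bad} if \eqref{eq:all} fails for some multiset supported on $N_x$. By Lemma~\ref{lem:all}, with $\nu$ uniform on $N_x$, this has probability at most $\eps^2$. Define
\[
 \psi_x:=\max_{a\in A}g_x(a)+\big(\|\pi(x-a(x))\|-6\rho_x\big)_++\|\pi(x-\hat x)\|+\rho_x\one_{x\text{ is bad}} .
\]
Lemmas~\ref{lem:anchor}, \ref{lem:single} and~\ref{lem:radii}(1) give $\E\sum_x\psi_x=O(\eps^2)\ufl(X)$. Hence $\sum_x\psi_x\le\eps\ufl(X)$ with probability $1-O(\eps)$, which we now assume.

\paragraph{Pulling back one facility.}
Let $\tilde c$ be a facility in an optimal solution for $\pi(X)$. Let $S_0$ be its clients, and put $d_x:=\|\pi x-\tilde c\|$. We will find a point $c\in\ell_p^d$ such that
\begin{equation}\label{eq:goal}
 \sum_{x\in S_0}\min\{\|x-c\|,3\rho_x\}\le\sum_{x\in S_0}d_x+O\Big(\sum_{x\in S_0}(\eps\rho_x+\psi_x)\Big).
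\end{equation}
The truncation lets us discard a client at price $3\rho_x$. First discard all clients with $d_x\ge3\rho_x$ or $\psi_x\ge\rho_x$. Their price is at most $d_x+3\psi_x$, and they include all bad clients. If no client remains, we are done.

Let $N$ be the number of remaining clients, and $R$ the average of their radii. Choose one of them, $x_0$, with $\rho_{x_0}\le R$, and put $a:=a(x_0)$. Then
\[
 \|\pi a-\tilde c\|\le d_{x_0}+6\rho_{x_0}+\psi_{x_0}\le10R .
\]
Next discard the clients with $\rho_x<\eps R$, at total price at most $3\eps NR$. Let $S$ be the rest. Each $x\in S$ satisfies
\[
 \|\pi(x-a)\|+\psi_x\le d_x+\psi_x+10R<K\rho_x .
\]
Since $g_x(a)\le\psi_x$, the minimum in the definition of $g_x(a)$ is attained by its first term. This gives \eqref{eq:anchor}.

Let $I:=\{x\in S:\rho_x\le R/\eps^2\}$. Then $|S\setminus I|\le\eps^2N$, and $\diam(I)=O(R/\eps^2)$ by \eqref{eq:anchor}. If $I$ is nonempty, pick $x_1\in I$. The multiset $\hat I:=\{\hat x:x\in I\}$ is supported on $N_{x_1}$, and $x_1$ is not bad, so \eqref{eq:all} holds for $\hat I$. Moving each $\hat x$ back to $x$ costs at most $\eps^2\rho_x$ in the original space and $\psi_x$ in the target space. Therefore
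\[
 \med(I)\le\sum_{x\in I}d_x+O\Big(\eps NR+\sum_{x\in I}\psi_x\Big).
\]
Lemma~\ref{lem:outliers} now provides a center $c$ for $S$ that satisfies \eqref{eq:goal}.

\paragraph{Conclusion.}
Pull back every facility in this way, and apply Lemma~\ref{lem:radii}(2) to the resulting set. Summing \eqref{eq:goal} gives $\ufl(X)\le\ufl(\pi(X))+O(\eps)\ufl(X)$, which proves part (2). \qed

\section{Proof of Theorem~\ref{thm:lin}: From Arbitrary Maps to Linear Maps}

Identify $Y$ with $\RR^d$, and let $u$ be uniform in $[0,1]^d$ and independent of $\varphi$. The guarantee of $\varphi$ also holds, with probability $2/3$, for inputs that depend on $u$. Define
\[
 \Phi_s(v):=\frac{\varphi(u+sv)-\varphi(u)}s\qquad(s>0,\ v\in\ZZ^d).
\]
Translation is continuous in measure. So for fixed $v$, we have $\varphi(u+sv)\to\varphi(u)$ in probability as $s\to0$.

By a diagonal argument, there is a sequence $\mathcal S$ of scales tending to $0$ with the following property. For every $v\in\ZZ^d$ and every positive integer $M$, the random variables $\min\{\|\Phi_s(v)\|^z,M\}$ converge weakly in $L_2$ along $\mathcal S$. Call the limit $h_{v,M}$.

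\subsection{Testing Many Directions at Once}

\begin{lemma}\label{lem:star}
For every $M$ and all nonzero $v_1,\dots,v_r\in\ZZ^d$, with repetitions allowed,
\[
 \Pr\Big[\frac1r\sum_{j\le r}\frac{h_{v_j,M}}{\|v_j\|^z}\le17C\Big]\ge\frac23 .
\]
\end{lemma}

\begin{proof}
Let $N\ge\max_jM/\|v_j\|^z$ be a large multiple of $r$, and repeat the list periodically to length $N$. We choose scales $s_1,\dots,s_N\in\mathcal S$ one at a time. Write
\[
 \delta_i:=s_i\|v_i\|,\qquad x_i:=u+s_iv_i,\qquad R_i:=\|\varphi(x_i)-\varphi(u)\|,
\]
and $e_i:=\min\{\|\Phi_{s_i}(v_i)\|^z,M\}-h_{v_i,M}$. Take $\delta_1\le1/N$, and take each later scale so small that
\[
 \delta_i\le\delta_{i-1}/4,\qquad
 \Pr[R_i>\delta_{i-1}/4]\le1/N^2,\qquad
 |\E[e_ie_j]|\le1/N\ \text{ for all }j<i .
\]
The last condition implies that $\frac1N\sum_ie_i/\|v_i\|^z\to0$ in $L_2$ as $N\to\infty$.

Let $X$ consist of $u$ and of each $x_i$ with multiplicity $w_i:=\lceil1/(N\delta_i^z)\rceil$. A single center at $u$ shows that $\val(X)\le3$.

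We check that $\ddim(X)\le2$. In a ball of radius $\varrho$, the points within $\varrho/2$ of $u$ are covered by $B(u,\varrho/2)$. If there are two or more other points, the farthest of them from $u$ has $\frac34\delta_i\le2\varrho$. All of them then have $\delta_i\in(\varrho/2,8\varrho/3]$, and this interval contains at most two of the $\delta_i$. So three balls suffice.

With probability at least $2/3-1/N$, the image has a solution of cost at most $3C$, and $R_i\le\delta_{i-1}/4$ for all $i\ge2$. That solution has at most $3C$ centers. Let $J:=\{i:R_i\ge\delta_i\}$. For $i<j$ in $J$ we have $R_j\le R_i/4$. Hence the balls of radius $R_i/2$ around the points $\varphi(x_i)$, for $i\in J$, are disjoint. All but $3C$ of them contain no center, and the corresponding points pay at least $w_i(R_i/2)^z$. Consequently
\[
 \frac1N\sum_{i\le N}\min\{(R_i/\delta_i)^z,N\}\le1+3C+2^z\cdot3C\le16C .
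\]
The left side is at least $\frac1N\sum_i(h_{v_i,M}+e_i)/\|v_i\|^z$. Letting $N\to\infty$ proves the lemma.
\end{proof}

\begin{lemma}[Reweighting]\label{lem:weight}
There is a probability measure $\mathbb Q$, with density at most $3/2$ with respect to the original one, such that $\E_{\mathbb Q}h_{v,M}\le26C\|v\|^z$ for all $v$ and $M$.
\end{lemma}

\begin{proof}
The set $\mathcal K$ of random variables $\chi$ with $0\le\chi\le1$ and $\E\chi\ge2/3$ is convex and weakly compact in $L_2$. Fix $M$ and finitely many nonzero vectors $v$. For every rational convex combination $h$ of the variables $h_{v,M}/\|v\|^z$, Lemma~\ref{lem:star} gives an indicator $\chi\in\mathcal K$ with $\E[\chi h]\le17C$.

By continuity and the minimax theorem, a single $\chi\in\mathcal K$ satisfies $\E[\chi h_{v,M}]\le17C\|v\|^z$ for all these $v$. The variables $h_{v,M}$ increase with $M$, so by compactness a single $\chi$ works for all $v$ and $M$. Let $\mathbb Q$ have density $\chi/\E\chi$.
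\end{proof}

\subsection{The Linear Limit}

By Lemma~\ref{lem:weight}, the laws under $\mathbb Q$ of the processes $(\Phi_s(v))_{v\in\ZZ^d}$, for $s\in\mathcal S$, are tight in the product topology. Let $\Phi$ be a subsequential limit in distribution. Letting $M\to\infty$ gives
\begin{equation}\label{eq:moment}
 \E\|\Phi(v)\|^z\le26C\|v\|^z .
\end{equation}
For $a\in\ZZ^d$, define the shift $(\tau_a\Phi)(v):=\Phi(a+v)-\Phi(a)$. Applying $\tau_a$ to $\Phi_s$ amounts to replacing $u$ by $u+sa$. Translation is continuous in $L_1$, so this changes $\mathbb Q$ by $o(1)$ in total variation as $s\to0$. Hence the law of $\Phi$ is invariant under every $\tau_a$.

By the mean ergodic theorem,
\[
 \frac{\Phi(Nv)}N=\frac1N\sum_{j=0}^{N-1}(\tau_{jv}\Phi)(v)
\]
converges in $L_1$ as $N\to\infty$. Call the limit $Tv$. It is invariant under every $\tau_a$, because
\[
 (\tau_a\Phi)(Nv)-\Phi(Nv)=(\tau_{Nv}\Phi)(a)-\Phi(a)
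\]
is bounded in $L_1$ independently of $N$. Now divide the identity
\[
 \Phi(N(v+w))=\Phi(Nv)+(\tau_{Nv}\Phi)(Nw)
\]
by $N$. The invariance of $Tw$ gives $T(v+w)=Tv+Tw$ almost surely. Thus $T$ extends to a random linear map on $Y$. By \eqref{eq:moment} and Fatou's lemma, $\E\|Tv\|^z\le26C\|v\|^z$ for $v\in\ZZ^d$.

\paragraph{Non-contraction.}
Fix a nonzero $v\in\ZZ^d$ and an integer $N$, and let $s$ be so small that $\delta:=sN\|v\|\le1$. The guarantee of $\varphi$ for any one input fails with $\mathbb Q$-probability at most $\frac32\cdot\frac13=\frac12$.

For UFL, let $n:=\lceil4C\rceil$. Take the points $u+sjNv$, for $0\le j<n$, each with multiplicity $\lceil1/\delta\rceil$. They lie on a line, so $\ddim\le2$. Each location either has its own facility at distance less than $\delta/2$, or pays at least $1/2$. So the value is at least $n/2$. Opening one facility at $\varphi(u)$ shows that, with $\mathbb Q$-probability at least $1/2$,
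\[
 1+\frac2{N\|v\|}\sum_{j<n}\|\Phi_s(jNv)\|\ge\frac n{2C}\ge2 .
\]
This is a closed condition, so it passes to $\Phi$, and then to the limit $N\to\infty$. We get $\|Tv\|\ge\|v\|/n^2\ge\|v\|/(25C^2)$ with probability at least $1/2$.

For $1$-median and $1$-means, take the two points $u$ and $u+sNv$. Their value is at least $(\delta/2)^z$, and the value of their image is at most $(s\|\Phi_s(Nv)\|)^z$. The same limits give $\|Tv\|\ge\|v\|/(2C)$ with probability at least $1/2$.

Both bounds on $T$ extend from $\ZZ^d$ to $Y$ by homogeneity and continuity. \qed

\section{Proof of Theorem~\ref{thm:class}: The Classification}

We use two classical results about a separable Banach space $Y$.
\begin{itemize}
\item If all finite-dimensional subspaces of $Y$ embed linearly into $L_z$ with bounded distortion, then $Y$ is isomorphic to a subspace of $L_z$~\cite{LP68}.
\item If $Y$ is a subspace of $L_1$ that contains no isomorphic copy of $\ell_1$, then it is reflexive~\cite{KP62}, and hence isomorphic to a subspace of $L_p$ for some $1<p\le2$~\cite{Ros73}.
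\end{itemize}
The next lemma excludes $\ell_1$.

\begin{lemma}\label{lem:l1}
Let $T:\ell_1^d\to Z$ be a random linear map, where $\dim Z=m$. Suppose that $K\ge1$, and that $\E\|Ty\|\le K\|y\|$ and $\Pr[\|Ty\|\ge\|y\|]\ge1/2$ for all $y$. Then $d<\Lambda^{8K}$, where $\Lambda:=\lceil256mK^2\rceil$.
\end{lemma}

\begin{proof}
Let $g:=\|Te_i\|$ for a uniformly random index $i$, so that $\E g\le K$. For $n\le d$, let $y$ be a sum of $n$ distinct random basis vectors with independent random signs. Then $\|y\|=n$. Call a term of $Ty$ \emph{small} if its norm is at most $n/(32mK)$, \emph{large} if its norm exceeds $8Kn$, and \emph{medium} otherwise.

A large term exists with probability at most $1/8$. By John's theorem, $Z$ is within distortion $\sqrt m$ of a Euclidean space. So the sum of the small terms has second moment at most $m\cdot n\cdot\frac n{32mK}\cdot K=n^2/32$, and its norm exceeds $n/2$ with probability at most $1/8$. Thus the medium terms have total norm at least $n/2$ with probability at least $1/4$. It follows that
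\[
 \E\big[g\,\one_{n/(32mK)<g\le8Kn}\big]\ge1/8 .
\]
These ranges are disjoint for $n=1,\Lambda,\Lambda^2,\dots$. Since $\E g\le K$, at most $8K$ of these values of $n$ are at most $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume (a). Since $L_2$ embeds into $L_{3/2}$, we may take $p<2$. Every finite-dimensional subspace of $Y$ then embeds linearly into some $\ell_p^d$ with bounded distortion. This changes doubling dimensions by a bounded factor. It also changes the two values by a bounded factor, because restricting the centers to input points at most doubles a value. So Theorem~\ref{thm:lp} gives (b). Clearly (b) implies (c) and (d).

Assume (c) or (d). Theorem~\ref{thm:lin} embeds every finite-dimensional subspace of $Y$ into $L_1(Z)$ with distortion $O(C^3)$. The space $Z$ is within distortion $\sqrt m$ of a Euclidean space, which embeds isometrically into $L_1$. So these subspaces embed into $L_1$ with distortion $O(C^3\sqrt m)$, and $Y$ is isomorphic to a subspace of $L_1$. If $Y$ contained a copy of $\ell_1$, the maps from Theorem~\ref{thm:lin} would contradict Lemma~\ref{lem:l1} for large $d$. This proves (a).

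For $1$-means, the same argument embeds the finite-dimensional subspaces into $L_2$ with bounded distortion, so $Y$ is isomorphic to a Hilbert space. Conversely, such a space has reductions for $k$-means, for every $k$, by~\cite{MMR19}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lb}]
For $\ell_1^d$, rescale the map of Theorem~\ref{thm:lin} and apply Lemma~\ref{lem:l1} with $K=650C^3$. For $p>2$, we have just shown that $\ell_p^d$ embeds linearly into $L_1$ with distortion $O(C^3\sqrt m)$. Since $L_1$ has cotype $2$, this distortion is $\Omega(d^{1/2-1/p})$.
\end{proof}

Finally, a volume argument shows that the dimensions in Theorem~\ref{thm:class}(b) are optimal.

\begin{proposition}\label{prop:tight}
Fix $C$, and let $Y$ be infinite-dimensional. An $(m,C)$-reduction for UFL on inputs with $\ddim\le D$ has $m=\Omega(D)$. A map that is an $(m,C)$-reduction for both $1$-median and $k$-median has $m=\Omega(\log k)$.
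\end{proposition}

\begin{proof}
By Riesz's lemma, $Y$ contains arbitrarily large $1$-separated sets of unit vectors. With probability at least $1/3$, the guarantees for two given instances hold together.

For UFL, take $N=2^{\lfloor D\rfloor}$ such vectors and scale them by $1/N$. Their value is at most $2$. So all but $N/(8C)$ of their images lie within $16C^2/N$ of one of at most $2C$ facilities. These images are covered by $2C(257C^3)^m$ balls of radius $1/(8CN)$. Now give each point multiplicity $N$. The value becomes at least $N/2$, while the value of the image is at most $N/(4C)+2C(257C^3)^m$. Hence $2C(257C^3)^m\ge N/(4C)$.

For $k$-median, take $2k$ such vectors, so that $\med_1\le2k$ and $\med_k\ge k/2$. All but $k/2$ of their images lie in a ball of radius $4C$, which is covered by $(65C^2)^m$ balls of radius $1/(8C)$. If $(65C^2)^m\le k/2$, the image has $k$-median value at most $k/(4C)$, a contradiction.
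\end{proof}

\end{document}
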